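\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\theta_{\Gamma}}
\newcommand{\tm}{\theta_M}
\newcommand{\tz}{\theta_Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\cO}{\mathcal O}
\newcommand{\claim}[2]{\medskip\noindent\emph{Claim #1: #2}\par\noindent\emph{Proof:}\ }
\newcommand{\claimend}{\hfill$\bigtriangledown$\par}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{ep}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}

\begin{document}

\title{A short proof of contact groupoid reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zambon and Zhu proved that, when a contact groupoid acts on a contact
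manifold, the quotient of a moment map fiber by the isotropy group is
contact or locally conformal symplectic, according to the type of the
corresponding leaf in the base. We give a short proof of this theorem,
starting from the definitions. We differentiate the equation defining
the action and use the result to solve one linear equation on the
tangent spaces of the fiber. The solution gives the non-degeneracy in
both cases, and the alternative between the two cases is a consequence
of the skew-symmetry of a two-form. We also recover the global
reduction theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic reduction of Marsden and Weinstein \cite{MaW} was
extended to actions of symplectic groupoids by Mikami and Weinstein
\cite{MiW}. Its contact counterpart is due to Zambon and Zhu \cite{ZZ},
whose construction provides a common framework for the earlier
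reductions of Albert \cite{Al} and Willett \cite{Wi}. The purpose of
this note is to give a simpler proof of their main theorem
\cite[Theorem 4.1]{ZZ}. The terminology is recalled in Section
\ref{basic}.

\begin{quote}
{\bf Result I} (Theorem \ref{pw}): Consider an action of a contact
groupoid $(\Ga,\tg,f)$ on a contact manifold $(M,\tm)$, and a regular
fiber $Z=J^{-1}(x)$ of its moment map on which the isotropy group
$\Ga_x$ acts freely and properly. Then $Z/\Ga_x$ inherits a contact
structure if the leaf through $x$ is contact, and a conformal class of
locally conformal symplectic (l.c.s.) structures if that leaf is l.c.s.
\end{quote}

Let us describe the argument. Write $\tz$ for the pullback of $\tm$ to
$Z$, write $\g$ for the Lie algebra of $\Ga_x$, and let $a_M$ be the
generator of $a\in\g$. We show by linear algebra that
\[
\iota_Yd\tz=c\,\tz
\quad\Longleftrightarrow\quad
(Y,c)=(a_M,df(a))\ \text{ for some } a\in\g .
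\]
Taking $c=0$ gives the non-degeneracy needed in the l.c.s.\ case, and
leaving $c$ free gives the one needed in the contact case. Evaluating
the left-hand equation on $Y$ itself gives
\[
df(a)\,\tg(a)=0\qquad\text{for all }a\in\g .
\]
So one of $df$ and $\tg$ vanishes on $\g$, and these are precisely the
conditions for the l.c.s.\ data and for the contact form to descend.
The parity of the dimension then tells which case occurs.

The same computation also yields the global statement of \cite{ZZ},
which is not needed for Result I.

\begin{quote}
{\bf Result II} (Theorem \ref{global}): If the whole groupoid acts
freely and properly, then $M/\Ga$ is a Jacobi manifold, and its leaves
are the components of the above reduced spaces.
\end{quote}

We now compare with earlier approaches. The proof in \cite{ZZ} realizes
the graph of the action as a Legendrian submanifold of
$M\times\RR\times\Ga\times\RR\times M$ and deduces that $J$ is a Jacobi
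map. It then constructs bases of $T\Ga_x$ for each type of leaf, and
carries out two different computations of orthogonal complements. Here
the first two steps are replaced by Lemma \ref{diff}, the third by the
product formula above, and the last by Lemma \ref{key}.

Another approach is symplectization. It is observed in
\cite[Remark 4.6]{ZZ} that this gives the global theorem, but not
evidently the point-wise one. Indeed, after lifting the groupoid and the
action and applying \cite{MiW}, one has divided $Z$ only by the subgroup
$\{f=1\}$ of $\Ga_x$, and the remaining quotient has still to be
analyzed. For actions of Lie groups, Grabowska and Grabowski \cite{GG}
obtain contact quotients by symplectization. Finally, Blaga, Salazar,
Tortorella and Vizman \cite{BSTV} show that free and proper actions of
source-connected contact groupoids give contact dual pairs, and they
prove a correspondence of leaves for full dual pairs with connected
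fibers (see also \cite{ST}). This requires hypotheses beyond the single
fiber $Z$. Our proof uses no auxiliary contact or symplectic manifold
and no other reduction theorem, and it assumes nothing about
connectedness.

Several ingredients are known, although we prove all the lemmas. Lemma
\ref{diff} is a point-wise form of an identity in the proof of
\cite[Proposition 3.4]{ZZ}, obtained by a computation which is standard
for multiplicative forms \cite{BCWZ}. Lemma \ref{jet} is the
identification of the Lie algebroid of $\Ga$ with a jet bundle
\cite{KS,Da,CS}. Lemma \ref{key} unifies the two kernel computations of
\cite{ZZ}; for $Y\in\ker\tz$ its equation is the usual description of
characteristic vectors, as in \cite[Section 2]{GG}. The parity count
appears in the proof of \cite[Theorem 4.4]{ZZ}. Our contribution is the
direct proof of Lemma \ref{key} and the derivation from it of both cases
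of the theorem, together with the alternative between them.

Section \ref{basic} contains only definitions and conventions. The proof
of Result I consists of Section \ref{actions} and Subsection
\ref{pointwise}. Result II is proved in Subsection \ref{globalsec}, and
Section \ref{examples} illustrates the two cases.

\section{Basic terminology}\label{basic}

We follow the conventions of \cite{ZZ}.

\subsection{Jacobi manifolds}

A \emph{contact form} is a nowhere vanishing one-form $\theta$ such that
$d\theta$ is non-degenerate on $\ker\theta$. Thus, for a tangent vector
$Y$,
\begin{equation}\label{nd}
\theta(Y)=0\ \text{ and }\ \iota_Yd\theta\in\RR\,\theta
\quad\Longrightarrow\quad Y=0 .
\end{equation}
An \emph{l.c.s.\ structure} is a pair $(\Omega,\omega)$, where $\Omega$
is a non-degenerate two-form, $\omega$ is a closed one-form, and
$d\Omega=\omega\wedge\Omega$. Its \emph{conformal class} consists of the
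pairs $(Q\Omega,\omega+Q^{-1}dQ)$ with $Q$ a nowhere vanishing function.

A \emph{Jacobi structure} is a Lie bracket on functions which is a first
order differential operator in each argument. It can be written as
$\{u,v\}=X_u(v)-vE(u)$, where $X_u$ is the \emph{Hamiltonian vector
field} of $u$ and $E=X_1$. A \emph{Jacobi map} $\phi$ is one whose
pullback preserves brackets; equivalently $\phi_*X_{\phi^*u}=X_u$ for
all $u$. The \emph{conformal change} by a nowhere vanishing function $Q$
is the bracket $Q^{-1}\{Qu,Qv\}$, for which the Hamiltonian vector field
of $u$ is $X_{Qu}$. A map is \emph{$Q$-conformal Jacobi} if it is Jacobi
after this change on its domain.

Contact and l.c.s.\ manifolds are Jacobi manifolds, with Hamiltonian
vector fields given respectively by
\begin{gather}
\theta(X_u)=u,\qquad \iota_{X_u}d\theta=-du+E(u)\,\theta,\label{hamc}\\
\iota_{X_u}\Omega=-du+u\,\omega .\label{haml}
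\end{gather}
Every Jacobi manifold is partitioned into \emph{leaves}, whose tangent
spaces consist of the values of the Hamiltonian vector fields. The odd
dimensional leaves are contact and the even dimensional ones are l.c.s.\
\cite{Ki,DLM}.

\subsection{Contact groupoids and their actions}

Let $\Ga\rightrightarrows\Ga_0$ be a Lie groupoid, with $gh$ defined
when $\bs(g)=\bt(h)$, and regard $\Ga_0$ as the submanifold of units.
The isotropy group $\Ga_x=\bs^{-1}(x)\cap\bt^{-1}(x)$ is a Lie group
with Lie algebra $\ker\bs_*\cap\ker\bt_*\subset T_x\Ga$ \cite{MM}. A
right action with \emph{moment map} $J:M\to\Ga_0$ is a smooth map
$\Phi(m,g)=mg$, defined when $J(m)=\bt(g)$, with $J(mg)=\bs(g)$,
$(mg)h=m(gh)$ and $mJ(m)=m$.

\begin{defi}
Let $\tg$ be a contact form and $f$ a nowhere vanishing function on
$\Ga$. An action on a contact manifold $(M,\tm)$ is a \emph{contact
groupoid action} if, omitting the projections of
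$M\,{}_J\!\times_\bt\Ga$ from the notation,
\begin{equation}\label{cga}
\Phi^*\tm=f\,\tm+\tg .
\end{equation}
The triple $(\Ga,\tg,f)$ is a \emph{contact groupoid} if \eqref{cga}
holds for the action of $\Ga$ on $(\Ga,\tg)$ by right multiplication,
whose moment map is $\bs$. A nowhere vanishing function $F$ is
\emph{$f$-multiplicative} if $F(mg)=F(m)f(g)$ whenever $m$ and $mg$ lie
in its domain.
\end{defi}

The base of a contact groupoid carries a unique Jacobi structure for
which $\bs$ is a Jacobi map \cite{KS,Da}. We need this fact only in
order to speak of the leaves of $\Ga_0$.

\section{Contact groupoid actions and moment map fibers}\label{actions}

Fix a contact groupoid action, a point $x\in\Ga_0$ and a point
$m\in Z:=J^{-1}(x)$. Let $n=\dim\Ga_0$, let $\cO$ be the leaf through
$x$, and put
\[
A=\ker\bt_*\subset T_x\Ga,\qquad \g=A\cap\ker\bs_* .
\]
To $a\in A$ we associate the vector and the covector
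\[
a_M=\Phi_*(0_m,a)\in T_mM,\qquad
\xi_a=(\iota_ad\tg)|_{T_x\Ga_0}\in T_x^*\Ga_0 .
\]

\begin{Lemma}\label{diff}
For all $a\in A$ we have $J_*a_M=\bs_*a$, $\ \tm(a_M)=\tg(a)$, and
\begin{equation}\label{mom}
\iota_{a_M}d\tm=df(a)\,\tm+J^*\xi_a .
\end{equation}
\end{Lemma}

\begin{proof}
The first identity is the derivative of $J(mg)=\bs(g)$, and the second
is \eqref{cga} evaluated on $(0_m,a)$. For $Y\in T_mM$, differentiating
$mJ(m)=m$ gives $\Phi_*(Y,J_*Y)=Y$. Now evaluate the exterior derivative
of \eqref{cga},
\[
\Phi^*d\tm=df\wedge\tm+f\,d\tm+d\tg ,
\]
on the vectors $(0_m,a)$ and $(Y,J_*Y)$. The result is
$d\tm(a_M,Y)=df(a)\tm(Y)+d\tg(a,J_*Y)$.
\end{proof}

\begin{Lemma}\label{jet}
The map $\sigma:A\to\RR\times T_x^*\Ga_0$,
$\sigma(a)=(\tg(a),\xi_a)$, is an isomorphism, and $\bs_*A=T_x\cO$. In
particular $\dim\cO=n+1-\dim\g$.
\end{Lemma}

\begin{proof}
For the action of $\Ga$ on itself, at the unit $m=x$, we have $a_M=a$,
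and \eqref{mom} reads
\begin{equation}\label{self}
\iota_ad\tg=df(a)\,\tg+\bs^*\xi_a .
\end{equation}
By \eqref{nd}, $\sigma$ is therefore injective. For $v\in T\Ga_0$ we
have $\Phi_*(v,v)=v$, so \eqref{cga} gives $\tg(v)=0$. Hence $T_x\Ga_0$
is an isotropic subspace of $(\ker\tg,d\tg)$, so that $\dim\Ga\ge 2n+1$
and $\dim A\ge n+1$. Thus $\sigma$ is bijective.

Let $a\in A$ and $u\in C^\infty(\Ga_0)$ be related by
$\sigma(a)=(u(x),-du_x)$. Every $a$ and every $u$ occur in such a pair.
By \eqref{hamc} and \eqref{self} we may apply \eqref{nd} to
$a-X_{\bs^*u}(x)$. So $a=X_{\bs^*u}(x)$, and $\bs_*a=X_u(x)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{Lemma}\label{key}
Assume that $x$ is a regular value of $J$, and let $\tz$ be the pullback
of $\tm$ to $Z$. A pair $(Y,c)\in T_mZ\times\RR$ satisfies
\begin{equation}\label{char}
\iota_Yd\tz=c\,\tz
\end{equation}
if and only if $(Y,c)=(a_M,df(a))$ for some $a\in\g$.
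\end{Lemma}

\begin{proof}
For $a\in\g$ the vector $a_M$ is tangent to $Z$, and restricting
\eqref{mom} to $T_mZ=\ker J_*$ gives \eqref{char}.

Conversely, \eqref{char} says that $\iota_Yd\tm=c\,\tm+J^*\xi$ for some
$\xi\in T_x^*\Ga_0$. Choose $a\in A$ with $\sigma(a)=(\tm(Y),\xi)$. By
Lemma \ref{diff},
\[
\tm(Y-a_M)=0,\qquad \iota_{Y-a_M}d\tm=(c-df(a))\,\tm .
\]
So $Y=a_M$ by \eqref{nd}, and then $c=df(a)$. Finally $\bs_*a=J_*Y=0$,
that is, $a\in\g$.
\end{proof}

\section{Reductions}

\subsection{Point-wise reduction}\label{pointwise}

\begin{Thm}[{\cite[Theorem 4.1]{ZZ}}]\label{pw}
Consider a contact groupoid action of $(\Ga,\tg,f)$ on $(M,\tm)$. Let
$x$ be a regular value of $J$ such that the action of $\Ga_x$ on
$Z=J^{-1}(x)$ is free and proper, and let $F$ be an $f$-multiplicative
function on $Z$. Put $M_x=Z/\Ga_x$.
\begin{enumerate}
\item If the leaf through $x$ is contact, then $-F^{-1}\tz$ descends to
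a contact form $\alpha$ on $M_x$.
\item If the leaf through $x$ is l.c.s., then
$(-F^{-1}d\tz,\,-F^{-1}dF)$ descends to an l.c.s.\ structure
$(\Omega,\omega)$ on $M_x$.
\end{enumerate}
Neither $\ker\alpha$ nor the conformal class of $(\Omega,\omega)$
depends on $F$.
\end{Thm}

\begin{proof}
We may assume $Z\neq\emptyset$. The projection $\pi:Z\to M_x$ is a
principal $\Ga_x$-bundle, whose vertical vectors are the $a_M$ with
$a\in\g$. Each $g\in\Ga_x$ multiplies both $\tz$ and $F$ by the constant
$f(g)$; for $\tz$ this is \eqref{cga} evaluated on $(Y,0_g)$. Hence the
three forms in the statement are invariant, and each of them descends as
soon as its contractions with vertical vectors vanish. By Lemmas
\ref{diff} and \ref{key} and the $f$-multiplicativity of $F$, for
$a\in\g$ we have
\begin{equation}\label{three}
\tz(a_M)=\tg(a),\qquad
\iota_{a_M}d\tz=df(a)\,\tz,\qquad
dF(a_M)=df(a)\,F .
\end{equation}

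\claim{1}{Either $\tg|_\g=0$ or $df|_\g=0$.}
By \eqref{three}, $df(a)\tg(a)=d\tz(a_M,a_M)=0$ for all $a\in\g$. A
product of two linear functions vanishes identically only if one of the
factors does.
\claimend

\claim{2}{If $\tg|_\g=0$, then $-F^{-1}\tz$ descends to a contact form.}
By \eqref{three} we have $\tz=-F\pi^*\alpha$ for a one-form $\alpha$ on
$M_x$. If $\tz$ vanished at some point, then $(0,1)$ would solve
\eqref{char} there. Lemma \ref{key} would give $a\in\g$ with $a_M=0$ and
$df(a)=1$, contradicting freeness. So $\alpha$ vanishes nowhere.

Suppose that $\pi_*Y$ lies in the kernel of $d\alpha|_{\ker\alpha}$.
Since $d\tz=-F\pi^*d\alpha$ on $\ker\tz$, the covector $\iota_Yd\tz$
vanishes on $\ker\tz$, so it is a multiple of $\tz$. By Lemma \ref{key},
$\pi_*Y=0$.
\claimend

\claim{3}{If $df|_\g=0$, then $(-F^{-1}d\tz,-F^{-1}dF)$ descends to an
l.c.s.\ structure.}
By \eqref{three} the two forms descend, say to $\Omega$ and $\omega$.
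The identities $d\omega=0$ and $d\Omega=\omega\wedge\Omega$ hold because
they hold for the pullbacks to $Z$. If $\pi_*Y\in\ker\Omega$, then
$(Y,0)$ solves \eqref{char}, so $\pi_*Y=0$ by Lemma \ref{key}.
\claimend

\medskip
By Lemma \ref{jet},
\[
\dim M_x=\dim M-n-\dim\g=\dim M-(2n+1)+\dim\cO ,
\]
which has the parity of $\dim\cO$. If $\cO$ is contact, $M_x$ is odd
dimensional and cannot be l.c.s., so by Claims 1 and 3 we are in the
situation of Claim 2. If $\cO$ is l.c.s., $M_x$ cannot be contact, so we
are in the situation of Claim 3. This proves (1) and (2).

Any other $f$-multiplicative function has the form $F/\pi^*Q$ with $Q$
nowhere zero. Using it replaces $\alpha$ by $Q\alpha$, and
$(\Omega,\omega)$ by $(Q\Omega,\omega+Q^{-1}dQ)$.
\end{proof}

\begin{remark}\label{reg}
The regularity of $x$ follows from the freeness of the $\Ga_x$-action
(compare \cite[Lemma 3.5]{ZZ}). Indeed, suppose $J^*\xi=0$ at $m\in Z$,
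and let $a=\sigma^{-1}(0,\xi)$. Then $a_M=0$ by Lemma \ref{diff} and
\eqref{nd}. Hence $\bs_*a=0$, so $a\in\g$, and freeness gives $a=0$ and
$\xi=0$.
\end{remark}

\begin{remark}
As in \cite{ZZ}, the function $F$ is part of the data. It is a nowhere
vanishing section of the line bundle over $M_x$ associated with the
character $f|_{\Ga_x}$. If $f>0$ on $\Ga_x$, this bundle is oriented, so
such a section exists.
\end{remark}

\subsection{Global reduction}\label{globalsec}

Suppose now that the action of $\Ga$ on all of $M$ is free and proper.
By the quotient theorem for such actions (see for instance \cite{dH}),
$M/\Ga$ is a manifold and the projection $p:M\to M/\Ga$ is a submersion,
with $\ker p_*=\{a_M:a\in A\}\cong A$ at each point. By Remark
\ref{reg}, $J$ is a submersion, and Theorem \ref{pw} applies to all of
its fibers. Since $a_M$ is tangent to $Z$ only for $a\in\g$, each $M_x$
is injectively immersed in $M/\Ga$. Two of these submanifolds are equal
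or disjoint, and together they cover $M/\Ga$.

\begin{Thm}[{\cite[Theorems 4.4 and 4.8]{ZZ}}]\label{global}
In this situation let $F$ be an $f$-multiplicative function on $M$.
Then $M/\Ga$ has a Jacobi structure for which $p$ is $(-F)$-conformal
Jacobi. Its leaves are the components of the spaces $M_x$, with the
structures given by Theorem \ref{pw}. Its conformal class does not
depend on $F$.
\end{Thm}

\begin{proof}
For functions $h,k$ on $M/\Ga$ put $H=-Fp^*h$ and $K=-Fp^*k$.

\claim{1}{$E(H)=0$, and the vectors $X_H(m)$ fill out $T_mZ$.}
From $H(mg)=H(m)f(g)$ we get $dH(a_M)=H\,df(a)$. Evaluating \eqref{mom}
on $X_H$ and using \eqref{hamc}, we find
\[
E(H)\,\tg(a)+\xi_a(J_*X_H)=0\qquad\text{for all }a\in A .
\]
As $\sigma$ is onto, $E(H)=0$ and $J_*X_H=0$. By \eqref{hamc}, $X_H(m)$
now determines the one-jet of $h$ at $p(m)$. So these vectors form a
space of dimension $\dim M/\Ga+1=\dim M-n=\dim Z$.
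\claimend

\claim{2}{$\{H,K\}(mg)=\{H,K\}(m)f(g)$.}
By Claim 1 we have $\{H,K\}=dK(X_H)=-dH(X_K)$, and
$\iota_{X_H}d\tz=-dH|_Z$. The diffeomorphism $m\mapsto mg$ between
fibers of $J$ multiplies $\tm$, $H$ and $K$, restricted to the fibers,
by the constant $f(g)$. So the vector $Y\in T_mZ$ which it sends to
$X_H(mg)$ also satisfies $\iota_Yd\tz=-dH|_Z$. Therefore
\[
f(g)^{-1}\{H,K\}(mg)=dK(Y)=d\tz(Y,X_K)=-dH(X_K)=\{H,K\}(m).
\]
\claimend

\medskip
By Claim 2, the formula $p^*\{h,k\}=-F^{-1}\{H,K\}$ defines a bracket on
$M/\Ga$. It is a Jacobi structure, being the restriction to invariant
functions of the conformal change by $-F$. Thus $p$ is $(-F)$-conformal
Jacobi and $p_*X_H=X_h$. By Claim 1 the vectors $X_h$ fill out the
tangent spaces of the $M_x$, whose components are therefore the leaves.

On $Z$ we have $-F^{-1}\tz(X_H)=p^*h$ and
$\iota_{X_H}(-F^{-1}d\tz)=F^{-1}dH$. In the contact case this gives
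$\alpha(X_h)=h$, and in the l.c.s.\ case it gives
$\iota_{X_h}\Omega=-dh+h\,\omega$. By \eqref{hamc} and \eqref{haml},
these are the equations that determine the structure of the leaf.
Finally, replacing $F$ by $Fp^*Q$ changes the bracket conformally by
$Q$.
\end{proof}

\section{Examples}\label{examples}

We illustrate the two alternatives in the proof of Theorem \ref{pw} with
examples taken from \cite{ZZ}.

\begin{ep}[The sphere]
The contact groupoid of $(\RR,dt)$ is $\RR^3$, with coordinates
$(p,q,s)$, $\tg=dq-e^{-s}dp$ and $f=e^{-s}$. Its isotropy algebras are
spanned by $a=\partial_s$, so $\tg(a)=0$ and $df(a)=-1$. It acts on
$\RR^{2k+1}$, with $\tm=dz+\sum(x_idy_i-y_idx_i)$ and $J=z$, and on
$Z=\RR^{2k}$ we have
$a_M=-\frac12\sum(x_i\partial_{x_i}+y_i\partial_{y_i})$. Thus
$\iota_{a_M}d\tz=-\tz$, as Lemma \ref{key} predicts. Away from the
origin, $F=\sum(x_i^2+y_i^2)$ gives the standard contact sphere
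$S^{2k-1}$. At the origin $(0,1)$ solves \eqref{char}, and this is
exactly the point where the action fails to be free.
\end{ep}

\begin{ep}[Poisson base]
For the contact groupoid $T^*G\times\RR$ over the dual of the Lie
algebra of a Lie group $G$ we have $f=1$, so the alternative $df|_\g=0$
always holds. Taking $F=-1$ gives $\omega=0$, and $d\tz$ descends to a
symplectic form on $M_x$.
\end{ep}

\begin{thebibliography}{BCWZ}

\bibitem[Al]{Al} C. Albert, \emph{Le th\'eor\`eme de r\'eduction de
Marsden--Weinstein en g\'eom\'etrie cosymplectique et de contact},
J. Geom. Phys. \textbf{6} (1989), 627--649.

\bibitem[BSTV]{BSTV} A. M. Blaga, M. A. Salazar, A. G. Tortorella and
C. Vizman, \emph{Contact dual pairs}, arXiv:1903.05250.

\bibitem[BCWZ]{BCWZ} H. Bursztyn, M. Crainic, A. Weinstein and C. Zhu,
\emph{Integration of twisted Dirac brackets}, Duke Math. J.
\textbf{123} (2004), 549--607.

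\bibitem[CS]{CS} M. Crainic and M. A. Salazar, \emph{Jacobi structures
and Spencer operators}, J. Math. Pures Appl. \textbf{103} (2015),
504--521; arXiv:1309.6156.

\bibitem[Da]{Da} P. Dazord, \emph{Sur l'int\'egration des alg\`ebres de
Lie locales et la pr\'equantification}, Bull. Sci. Math. \textbf{121}
(1997), 423--462.

\bibitem[DLM]{DLM} P. Dazord, A. Lichnerowicz and C.-M. Marle,
\emph{Structure locale des vari\'et\'es de Jacobi}, J. Math. Pures Appl.
\textbf{70} (1991), 101--152.

\bibitem[dH]{dH} M. del Hoyo, \emph{Lie groupoids and their orbispaces},
Port. Math. \textbf{70} (2013), 161--209.

\bibitem[GG]{GG} K. Grabowska and J. Grabowski, \emph{Reductions:
precontact versus presymplectic}, arXiv:2211.16792.

\bibitem[KS]{KS} Y. Kerbrat and Z. Souici-Benhammadi, \emph{Vari\'et\'es
de Jacobi et groupo\"{\i}des de contact}, C. R. Acad. Sci. Paris S\'er.
I Math. \textbf{317} (1993), 81--86.

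\bibitem[Ki]{Ki} A. A. Kirillov, \emph{Local Lie algebras}, Russian
Math. Surveys \textbf{31} (1976), no. 4, 55--75.

\bibitem[MaW]{MaW} J. Marsden and A. Weinstein, \emph{Reduction of
symplectic manifolds with symmetry}, Rep. Math. Phys. \textbf{5} (1974),
121--130.

\bibitem[MiW]{MiW} K. Mikami and A. Weinstein, \emph{Moments and
reduction for symplectic groupoids}, Publ. Res. Inst. Math. Sci.
\textbf{24} (1988), 121--140.

\bibitem[MM]{MM} I. Moerdijk and J. Mr\v{c}un, \emph{Introduction to
foliations and Lie groupoids}, Cambridge University Press, 2003.

\bibitem[ST]{ST} J. Schnitzer and A. G. Tortorella, \emph{Weak dual
pairs in Dirac--Jacobi geometry}, arXiv:2109.08037.

\bibitem[Wi]{Wi} C. Willett, \emph{Contact reduction}, Trans. Amer.
Math. Soc. \textbf{354} (2002), 4245--4260.

\bibitem[ZZ]{ZZ} M. Zambon and C. Zhu, \emph{Contact reduction and
groupoid actions}, Trans. Amer. Math. Soc. \textbf{358} (2006),
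1365--1401. Statement numbers refer to arXiv:math/0405047.

\end{thebibliography}

\end{document}
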